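\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{claim}[lemma]{Claim}
\newtheorem{observation}[lemma]{Observation}
\newcommand{\eps}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\opt}{\mathsf{OPT}}
\newcommand{\ST}{\mathsf{ST}}
\newcommand{\tset}{\mathcal{T}}

\begin{document}
\title{Subquadratic Sparsification for the Steiner Tree Problem\\ and the $5/3$ Barrier}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Chen, Khanna and Tan showed that estimating the cost of a Steiner tree in an $n$-point metric to within a factor below $5/3$ requires $\Omega(n^2)$ distance queries. Their hard instances hide a few useful edges among quadratically many pairs of Steiner vertices. We ask whether this barrier comes from the problem itself, or from reading the metric one entry at a time.

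Our main result is a sparsification theorem. For every $\eps>0$ there is a $\gamma>0$ such that, in any weighted graph, we can efficiently find a subgraph with $\tilde O(n^{2-\gamma})$ edges that contains a $(1+\eps)$-approximate Steiner tree. The construction is simple enough to be carried out by sublinear algorithms. It yields a $(1+\eps)$-approximate Steiner tree with a truly subquadratic number of quantum queries, and also in truly subquadratic space with $O(1/\eps)$ passes over a stream of distances. If we insist on polynomial time, both algorithms match every ratio that is achievable with the entire input in hand. Thus, in these two models, there is no barrier at $5/3$ or at any other constant greater than $1$.

We then show that a single pass is strictly weaker: any ratio below $6/5$ requires $\Omega(n^2)$ bits. On the other hand, for $k$ terminals, one pass and $\tilde O(n\sqrt k)$ bits suffice to compute a $(5/3+\eps)$-approximate Steiner tree.
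\end{abstract}

\section{Introduction}

An instance of the Steiner Tree problem consists of a weighted undirected graph $G$ on $n$ vertices and a set $T$ of $k$ \emph{terminals}. The goal is to find a lightest connected subgraph that contains $T$. In the \emph{metric} version, $G$ is complete and its weights satisfy the triangle inequality. A minimum spanning tree (MST) on the terminals is a $2$-approximation, and ratio $\ln 4+\eps$ is achievable in polynomial time~\cite{BGRS}.

Chen, Khanna and Tan~\cite{CKT} began the study of this problem under distance queries. The MST cost can be estimated with a near-linear number of queries~\cite{CS}. For Steiner trees, they gave a subquadratic estimator with ratio $2-\eta$, for a small constant $\eta>0$. Its query complexity was improved in~\cite{MRTV25}, and the exponent $3/2$ was recently shown to be the right one for this task~\cite{MRTV26}. It was also shown in~\cite{CKT} that \emph{finding} a tree of ratio $2-\eps$ takes $\Omega(nk)$ queries, and that even \emph{estimating} the cost to within $5/3-\eps$ takes $\Omega(n^2)$ queries.

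The constant $5/3$ is the price of ignoring the edges between Steiner vertices. None of the above algorithms uses these edges, and it is not clear how a sublinear algorithm could choose among them. Spanners do not help, since a subgraph that preserves all distances to within a factor below $3$ may need $\Omega(n^2)$ edges. Storing an optimal tree for every constant-size set of terminals, as in the approximate kernel of~\cite{LPRS}, does preserve the optimum to within $1+\eps$. However, the number of such sets is $k^{2^{\Theta(1/\eps)}}$, which gives no saving unless $k$ is very small.

\subsection{Our Results}

We show that a polynomially small fraction of all possible edges always suffices, and that such a set of edges is easy to identify. We write $\ST(G,T)$ for the optimal cost. The notation $\tilde O(\cdot)$ hides polylogarithmic factors and the dependence on the constants $d$ and $\eps$.

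\begin{theorem}\label{thm:sparse}
For any integer $d\ge1$ and any constant $\eps>0$, there is a deterministic polynomial-time algorithm that, given a connected weighted graph $G$ and a set $T$ of terminals, computes a subgraph $G'$ with $\tilde O\big(n^{2-1/(2^d+1)}\big)$ edges, such that
\[\ST(G',T)\le (1+1/d+\eps)\cdot \ST(G,T).\]
\end{theorem}

We call such a subgraph a $(1+1/d+\eps)$-\emph{sparsifier}. An algorithm that holds a sparsifier needs no further access to the input. With unbounded time it can solve the problem exactly on $G'$. In polynomial time it can run any offline approximation algorithm on $G'$, for example that of~\cite{BGRS}.

Our second result is that the sparsifier can be found with few queries to the weight matrix, if the queries are made in superposition.

\begin{theorem}\label{thm:quantum}
For any integer $d\ge 1$ and any constant $\eps>0$, there is a polynomial-time quantum algorithm that with high probability computes a $(1+1/d+\eps)$-sparsifier of any connected weighted graph, using $\tilde O\big(n^{2-1/(2^{d+2}+2)}\big)$ queries.
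\end{theorem}

So for every $\alpha>1$, an $\alpha$-approximate Steiner tree can be found with a truly subquadratic number of quantum queries. In contrast, a classical algorithm needs $\Omega(n^2)$ queries merely to estimate the cost when $\alpha<5/3$.

We next consider \emph{metric streams}, in which the $\binom n2$ distances arrive in an arbitrary order. MST and TSP were studied in this model in~\cite{CKT2}.

\begin{theorem}\label{thm:passes}
For any integer $d\ge1$ and any constant $\eps>0$, there is a deterministic algorithm that computes a $(1+1/d+\eps)$-sparsifier in $d+1$ passes over a metric stream, using $\tilde O\big(n^{2-1/(2^d+1)}\big)$ bits.
\end{theorem}

Our last two results concern a single pass. The first shows that one pass does not suffice in Theorem~\ref{thm:passes}. The second shows that the ratio $5/3$ can be approached with far fewer bits than the $nk$ distances that involve terminals.

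\begin{theorem}\label{thm:lower}
For any $\alpha<6/5$, a randomized one-pass algorithm that with probability at least $2/3$ estimates the metric Steiner tree cost to within factor $\alpha$ uses $\Omega(n^2)$ bits, even when $k=4$.
\end{theorem}

\begin{theorem}\label{thm:one}
For any constant $\eps>0$, there is a randomized one-pass algorithm that uses $\tilde O(n\sqrt k)$ bits and, after polynomial-time post-processing, with high probability outputs a $(5/3+\eps)$-approximate metric Steiner tree.
\end{theorem}

The main observation behind the upper bounds is that \emph{short} edges can be sparsified with no multiplicative loss. A vertex with many light edges is close to one of a few \emph{hubs}, so it can trade its parent edge in a Steiner tree for an edge to its hub. A spanner would now pay for a detour back to the parent. A Steiner tree only needs the few hubs to be reconnected, and this costs almost nothing. For \emph{long} edges we use a different fact: at their scale the terminals look like a small set of points.

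\paragraph{What is not resolved.} We do not determine the classical query complexity of estimation for ratios between $5/3$ and $2-\eta$. We also do not know whether the exponents in Theorems~\ref{thm:sparse}--\ref{thm:passes} must approach $2$ as the ratio approaches $1$, or whether the space bound in Theorem~\ref{thm:one} is tight.

\paragraph{Ideas from earlier work.} Covering lists of neighbors by a small hitting set is a standard tool for shortest paths~\cite{ACIM}. For the set cover instances that arise from Steiner Tree, frequent elements are covered by a few random sets in~\cite{CKT}, and incidence lists are truncated in~\cite{MRTV26}. Those reductions are used to obtain a constant-factor estimate of the savings over the MST. Our exchange arguments apply to the Steiner tree itself and lose only a factor $1+\eps$. For long edges we use the decomposition of Borchers and Du~\cite{BD} and the recurrence of Dreyfus and Wagner~\cite{DW}, and we store trees on small terminal sets as in~\cite{LPRS}. The sketch in Section~\ref{sec:one} follows the level-by-level error correction used for file synchronization~\cite{IMS}.

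\paragraph{Organization.} Section~\ref{sec:prelim} contains preliminaries. We prove Theorem~\ref{thm:sparse} in Section~\ref{sec:sparse}, and Theorems~\ref{thm:quantum} and~\ref{thm:passes} in Section~\ref{sec:impl}. Theorems~\ref{thm:lower} and~\ref{thm:one} are proved in Sections~\ref{sec:lower} and~\ref{sec:one}, respectively.

\section{Preliminaries}\label{sec:prelim}

Let $G=(V,E,w)$. Weights are positive integers bounded by $n^{O(1)}$, and ties are broken by a fixed order on the edges. We write $\dist$ for the shortest-path distance in $G$, and $\opt$ for $\ST(G,T)$. We assume that $k\ge2$ and $\eps<1$. Vertices outside $T$ are \emph{Steiner vertices}. A streaming algorithm knows $V$ and $T$ in advance, and its space is the size of the memory that it keeps between arrivals. We prove our upper bounds with error $O(\eps)$; the theorems follow by rescaling $\eps$.

\begin{observation}\label{obs:hit}
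Let $s\ge1$ be an integer and let $b=\lceil (n/s)\ln n\rceil$. Given at most $n$ subsets of $V$, each of size $b$, we can efficiently find a set of at most $s$ vertices that intersects all of them.
\end{observation}
\begin{proof}
Some vertex lies in at least a $b/n$ fraction of the subsets that are not yet hit. After $s$ greedy choices, fewer than $ne^{-sb/n}\le1$ subsets remain.
\end{proof}

\begin{observation}\label{obs:net}
Let $\tset$ be a tree of weight $W$ that contains $T$, and let $t_1,\dots,t_k$ list the terminals in the order of a depth-first traversal. Then $\sum_{i<k}\dist_\tset(t_i,t_{i+1})\le 2W$. Moreover, for any $\delta>0$ we can find a set $P\subseteq T$ with $|P|\le 1+2W/\delta$ and a map $\pi:T\to P$, such that $\dist_\tset(t,\pi(t))\le\delta$ for all $t\in T$.
\end{observation}
\begin{proof}
The traversal uses each edge at most twice. Put $t_1$ in $P$. Scan the list, and add a terminal to $P$ whenever the traversal has covered more than $\delta$ since the last addition. Map each terminal to the latest member of $P$.
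\end{proof}

A \emph{$d$-component} is a rooted tree of depth at most $d$ in which every internal node has two children. Its nodes are labeled by vertices of $G$, with repetitions allowed, and its leaves are labeled by terminals. Its \emph{cost} is the sum, over its edges, of the distance between the two labels. Its \emph{terminal set} is the set of leaf labels, which has size at most $2^d$. The next lemma is due to Borchers and Du~\cite{BD}. We include the proof because we need the bound on the depth.

\begin{lemma}\label{lem:bd}
There is a collection of $d$-components of total cost at most $(1+1/d)\opt$, whose terminal sets form a connected hypergraph on $T$.
\end{lemma}
\begin{proof}
Root an optimal tree. Attach a zero-length pendant copy to each terminal, split nodes of high degree using zero-length edges, and short-cut nodes that have one child. This gives a rooted binary tree of cost at most $\opt$, whose leaf labels are exactly the terminals.

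For an internal node $y$, let $P_y$ be the path that goes to the left child of $y$ and then follows right children down to a leaf $\ell(y)$. These paths are edge-disjoint. So for some $j\in\{0,\dots,d-1\}$, the paths of the internal nodes whose depth is $j$ modulo $d$ have total cost at most $\opt/d$. Mark these nodes and the root.

For each marked node $x$, form a $d$-component by descending from $x$ until reaching leaves or other marked nodes, and replacing each marked node $y$ that is reached by the leaf $\ell(y)$. This replacement increases the cost by at most the cost of $P_y$, which proves the cost bound. By induction from the leaves upward, the components rooted at or below a marked node form a connected hypergraph on the terminals below it.
\end{proof}

\section{A Sparsifier with Truly Subquadratic Size}\label{sec:sparse}

This section proves Theorem~\ref{thm:sparse}. We describe the construction with an integer parameter $s$, which controls the number of hubs and is chosen separately in each model. Let $q=2^d$ and $b=\lceil (n/s)\ln n\rceil$.

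\subsection*{Overview of the algorithm}

We fix a threshold $\tau$ of order $\eps\cdot\opt/s$, and split the components of Lemma~\ref{lem:bd} according to whether their cost exceeds $\tau$. A cheap component uses only edges of weight at most $\tau$, and Step~1 stores enough edges to replace all such edges at once. An expensive component changes very little if its terminals are moved to nearby points of a net. Step~2 finds a suitable net with only $O(s)$ points, and Step~3 stores a cheap tree for every small subset of the net. Step~1 stores fewer edges as $s$ grows and Step~3 stores more. Both counts are subquadratic when $s$ is a small power of $n$.

\subsection*{Step 1. Light edges, hubs and bridges}

Every vertex \emph{keeps} its $b$ lightest edges, or all of its edges if it has at most $b$. We say that a vertex is \emph{full} if its degree exceeds $b$. By Observation~\ref{obs:hit}, we find a set $H$ of at most $s$ \emph{hubs}, such that every full vertex $v$ keeps an edge to some hub. We fix one such hub and denote it by $h(v)$.

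For each pair $h,h'$ of distinct hubs, consider the edges $(x,y)$ between full vertices with $h(x)=h$ and $h(y)=h'$. If there are any, the one that minimizes $w(h,x)+w(x,y)+w(y,h')$ is the \emph{bridge} of the pair. We add all kept edges and all bridges to $G'$.

\subsection*{Step 2. A net on the terminals}

We compute a Steiner tree $\tset$ of weight $W\le2\opt$ and add it to $G'$. In a metric we take the terminal MST, and in a general graph we use the algorithm of Mehlhorn~\cite{Meh}. Set
\[\tau=\frac{\eps W}{s},\qquad \delta=\frac{\eps\tau}{q}.\]
Observation~\ref{obs:net} gives a set $P$ and a map $\pi$, with $|P|\le 1+2qs/\eps^2$.

\subsection*{Step 3. Trees on small subsets of the net}

Let $\mathcal X$ contain all nonempty subsets of $P$ of size at most $q$, so $|\mathcal X|\le|P|^q=O(s^q)$. For $X\in\mathcal X$ and $v\in V$, let $D_0(X,v)=0$ if $X=\{v\}$, and let $D_0(X,v)=\infty$ otherwise. For $i=1,\dots,d$ we compute
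\begin{align}
A_i(X,v)&=\min_{u\in V}\big\{\dist(v,u)+D_{i-1}(X,u)\big\},\label{eq:A}\\
D_i(X,v)&=\min\Big\{A_i(X,v),\ \min_{X_1\cup X_2=X}\big\{A_i(X_1,v)+A_i(X_2,v)\big\}\Big\},\label{eq:D}
\end{align}
where $X_1$ and $X_2$ are nonempty. For fixed $X$ and $i$, all values in~\eqref{eq:A} come from a single shortest-path computation, from a new source that is joined to each $u$ by an edge of weight $D_{i-1}(X,u)$. Equation~\eqref{eq:D} needs no access to $G$.

By following the minimizers, every finite value $D_i(X,v)$ yields a connected subgraph of $G$ that contains $X\cup\{v\}$ and has at most that weight. So for each $X\in\mathcal X$ we obtain a tree $C_X$ that contains $X$, with $w(C_X)\le\min_v D_d(X,v)$. We add all these trees to $G'$. This completes the construction.

\subsection*{Analysis}

We first show that every short edge of a tree can be replaced by edges of $G'$.

\begin{lemma}\label{lem:hub}
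Let $F$ be a tree in $G$, such that each of its edges either lies in $G'$ or has weight at most $\tau$. Then $G'$ has a connected subgraph that contains $V(F)$ and has weight at most $w(F)+5\tau|H|$.
\end{lemma}
\begin{proof}
Call an edge $(u,v)$ of $F$ \emph{missing} if it is not in $G'$. Neither endpoint keeps a missing edge, so both endpoints are full, and
\begin{equation}\label{eq:hub}
w(u,h(u))\le w(u,v)\le\tau,\qquad w(v,h(v))\le w(u,v)\le\tau.
\end{equation}
Root $F$ at any vertex. Replace each missing edge, say between a child $u$ and its parent $v$, by the edge $(u,h(u))$. Let $F'\subseteq G'$ be the resulting graph. From~\eqref{eq:hub}, $w(F')\le w(F)$.

Starting at any vertex of $F$ and following parent edges, we either reach the root or reach the lower endpoint of a missing edge. In the latter case this endpoint is joined to a hub in $F'$. Hence every connected component of $F'$ contains the root or a hub, and so there are at most $|H|+1$ components.

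We now go over the missing edges. Whenever the endpoints of a missing edge $(u,v)$ lie in different components of the current graph, we join them by a walk in $G'$ of weight at most $5\tau$, as follows. If $h(u)=h(v)$, we use the walk $u,h(u),v$. Otherwise, $(u,v)$ was a candidate for the bridge of the pair $h(u),h(v)$. By~\eqref{eq:hub}, the bridge $(x,y)$ then satisfies
\[w(h(u),x)+w(x,y)+w(y,h(v))\le 3\tau,\]
and we use the walk $u,h(u),x,y,h(v),v$.

Each walk reduces the number of components, so we add at most $|H|$ walks. In the end, the endpoints of every edge of $F$ are connected.
\end{proof}

We next handle the expensive components.

\begin{claim}\label{clm:heavy}
Let $C$ be a $d$-component of cost $c>\tau$. Then $G'$ has a connected subgraph of weight at most $(1+2\eps)c$ that contains the terminal set of $C$.
\end{claim}
\begin{proof}
Relabel each leaf $t$ of $C$ by $\pi(t)$. We obtain a $d$-component of cost at most $c+q\delta$, whose terminal set $X$ lies in $\mathcal X$.

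By induction on $i$, the value $D_i(Y,v)$ is at most the cost of any $i$-component with root label $v$ and terminal set $Y\in\mathcal X$. Indeed, for a single leaf this follows from $D_i\le D_{i-1}\le\dots\le D_0$. Otherwise, we apply~\eqref{eq:A} to the two children of the root and then apply~\eqref{eq:D}. Therefore $w(C_X)\le c+q\delta$.

Add to $C_X$ the path in $\tset$ from each terminal $t$ of $C$ to $\pi(t)$. The total weight is at most $c+2q\delta=c+2\eps\tau\le(1+2\eps)c$.
\end{proof}

\begin{lemma}\label{lem:main}
For every $s$, the graph $G'$ satisfies $\ST(G',T)\le(1+1/d+14\eps)\opt$.
\end{lemma}
\begin{proof}
Take the collection of Lemma~\ref{lem:bd}. Replace each component of cost greater than $\tau$ by the subgraph given by Claim~\ref{clm:heavy}. In every other component, replace each edge by a shortest path in $G$. All edges on these paths have weight at most $\tau$.

Since the terminal sets form a connected hypergraph on $T$, the union of these subgraphs is connected and contains $T$. A spanning tree $F$ of the union satisfies the condition of Lemma~\ref{lem:hub}, and $w(F)\le(1+2\eps)(1+1/d)\opt$. Finally, $5\tau|H|\le5\eps W\le10\eps\cdot\opt$.
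\end{proof}

The graph $G'$ has at most $nb+s^2+n+n|\mathcal X|=\tilde O(n^2/s+ns^q)$ edges. For $s=\lceil n^{1/(q+1)}\rceil$ this is $\tilde O(n^{2-1/(q+1)})$. With this choice $|\mathcal X|=O(n)$, so Step~3 consists of $O(n)$ shortest-path computations and the algorithm runs in polynomial time. This completes the proof of Theorem~\ref{thm:sparse}.

\section{Computing the Sparsifier with Sublinear Resources}\label{sec:impl}

By Lemma~\ref{lem:main}, it remains to implement the three steps in each model.

\subsection{Quantum Queries}

A query applies the map $|u,v,z\rangle\mapsto|u,v,z\oplus w(u,v)\rangle$, where a reserved value of $w(u,v)$ indicates a non-edge. We use the following bounded-error algorithms of D\"urr, Heiligman, H{\o}yer and Mhalla~\cite{DHHM}, all of which run in polynomial time.
\begin{itemize}
\item The $b$ smallest of $N$ values can be found with $O(\sqrt{bN})$ queries.
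\item In an $n$-vertex graph given by its weight matrix, a minimum spanning tree can be found with $O(n^{3/2})$ queries, and a single-source shortest-path tree with $\tilde O(n^{3/2})$ queries.
\end{itemize}
We repeat each call $O(\log n)$ times and compute the answer from the union of the entries returned. Then with high probability all calls succeed.

In Step~1, the kept edges cost $\tilde O(n\sqrt{nb})=\tilde O(n^2/\sqrt s)$ queries; asking for $b+1$ edges also tells us which vertices are full. The hubs and the map $h$ need no queries. Each bridge is the minimum of at most $n^2$ values, each computable with one query, so the bridges cost $\tilde O(s^2n)$ queries.

In Step~2, Mehlhorn's algorithm first finds a shortest-path forest rooted at $T$. It then finds a minimum spanning tree in which the forest edges have weight $0$, and every other edge $(u,v)$ has weight $\dist(u,T)+w(u,v)+\dist(v,T)$. This costs $\tilde O(n^{3/2})$ queries.

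Step~3 performs $d|\mathcal X|$ shortest-path computations, in graphs whose additional edges have known weights. This costs $\tilde O(s^qn^{3/2})$ queries.

Since $q\ge2$, the total is $\tilde O(n^2/\sqrt s+s^qn^{3/2})$. For $s=\lceil n^{1/(2q+1)}\rceil$ this is $\tilde O(n^{2-1/(4q+2)})$, which proves Theorem~\ref{thm:quantum}.

\subsection{Metric Streams}

In the first pass, we maintain the $b$ lightest edges seen so far at each vertex. We also maintain a minimum spanning forest on $T$, by deleting the heaviest edge whenever a cycle forms. After this pass we compute $H$, $h$, $P$ and $\pi$. In the second pass we find the bridges, by storing the best candidate for each pair of hubs.

In a metric we have $\dist=w$, so we can evaluate~\eqref{eq:A} for all $X$ and $v$ in pass $i+1$. We initialize $A_i(X,v)$ to $D_{i-1}(X,v)$. When an edge $(u,v)$ arrives, we update $A_i(X,u)$ and $A_i(X,v)$ for every $X$, and we remember the minimizing edges and their weights. We evaluate~\eqref{eq:D} at the end of the pass.

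The algorithm makes $d+1$ passes and uses $\tilde O(nb+s^2+n|\mathcal X|)$ bits. Taking $s=\lceil n^{1/(q+1)}\rceil$ proves Theorem~\ref{thm:passes}.

\section{An $\Omega(n^2)$ Lower Bound for One Pass}\label{sec:lower}

We prove Theorem~\ref{thm:lower} by a reduction from the Index problem. Alice holds a matrix $x\in\{0,1\}^{N\times N}$, Bob holds a pair $(i,j)$, and Bob must output $x_{ij}$ after receiving one message from Alice. Success probability $2/3$ requires a message of $\Omega(N^2)$ bits~\cite{KNR}.

Let $N=\lfloor (n-4)/2\rfloor$. The terminals are $t_1,\dots,t_4$. The Steiner vertices are $u_1,\dots,u_N,v_1,\dots,v_N$, and one additional vertex if $n$ is odd.
\begin{itemize}
\item Alice supplies the distances between Steiner vertices. She sets $w(u_a,v_c)=1$ if $x_{ac}=1$, and sets all others to $2$.
\item Bob supplies the rest. He sets $w(u_i,t_1)=w(u_i,t_2)=w(v_j,t_3)=w(v_j,t_4)=1$. He sets the four distances between $\{t_1,t_2\}$ and $\{t_3,t_4\}$ to $3$, and sets all others to $2$.
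\end{itemize}
All distances lie in $\{1,2,3\}$, and no vertex is at distance $1$ from both ends of a pair at distance $3$. So $w$ is a metric.

If $x_{ij}=1$, the five unit edges among $u_i,v_j,t_1,\dots,t_4$ form a Steiner tree of cost $5$. Suppose that $x_{ij}=0$, and consider a Steiner tree with $p$ Steiner vertices, and hence $p+3$ edges.
\begin{itemize}
\item If $p=0$, its cost is at least $7$.
\item If $p=1$, at most two of its four edges have weight $1$, so its cost is at least $6$.
\item If $p=2$, cost $5$ would require all edges to have weight $1$. This forces the Steiner vertices to be $u_i$ and $v_j$ and to be adjacent, which is impossible. So its cost is at least $6$.
\item If $p\ge3$, it has at least six edges.
\end{itemize}
Thus an estimate within a factor below $6/5$ reveals $x_{ij}$. Alice runs the algorithm on her distances and sends its memory to Bob, who completes the pass. Theorem~\ref{thm:lower} follows.

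\section{A One-Pass $(5/3+\eps)$-Approximation in $\tilde O(n\sqrt k)$ Space}\label{sec:one}

This section proves Theorem~\ref{thm:one}. Let $s=\lceil\sqrt k\rceil$ and $b=\lceil (n/s)\ln n\rceil$. Let $\tset$ be the terminal MST, let $W$ be its weight, and let $\tau=\eps W/s$. An edge between a terminal and a Steiner vertex is called a \emph{leg}. A leg is \emph{short} if its weight is at most $\tau$, and is \emph{long} otherwise.

We use two known results. The first is due to Zelikovsky~\cite{Zel} and Du~\cite{Du}: there is a tree $F_0$ of weight at most $(5/3)\opt$ on $T$ and copies of Steiner vertices, in which every copy has at most three neighbors, all of them terminals. We may assume that every terminal-terminal edge of $F_0$ lies in $\tset$, since any other such edge can be exchanged for an edge of $\tset$ that is no heavier. The second is due to Pr\"omel and Steger~\cite{PS}: in a hypergraph with hyperedges of size at most $3$ and polynomially bounded integer costs, a minimum-cost spanning hypertree can be found in randomized polynomial time.

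\subsection*{Overview of the algorithm}

Two new difficulties arise. First, we can no longer afford a list of size $b$ at every Steiner vertex. We store lists only at terminals, together with one extra leg for each Steiner vertex, and we use a more careful exchange argument. Second, the net is not known until the stream ends, so we cannot select the long legs that matter. Instead, we sketch the distances from each Steiner vertex to all terminals. After rounding, these distances rarely change along a traversal of $\tset$, and this allows us to decode them once $\tset$ is known.

\subsection*{Step 1. Storing short legs}

We maintain $\tset$ as in Section~\ref{sec:impl}. Every terminal \emph{keeps} its $b$ lightest legs. Every Steiner vertex stores its lightest leg that is not kept, if there is one, and we call this its \emph{spare} leg. To maintain the spare legs, whenever a leg fails to enter a list or is evicted from it, we offer that leg to its Steiner endpoint. A leg is \emph{stored} if it is kept or spare. The lightest leg of each Steiner vertex is always stored. This step uses $\tilde O(kb+n)=\tilde O(n\sqrt k)$ bits.

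After the pass, we use Observation~\ref{obs:hit} to find a set $H$ of at most $s$ Steiner vertices, such that every terminal $t$ keeps a leg to some $h(t)\in H$. (If there are at most $b$ Steiner vertices, then all legs are kept, and we let $H=\emptyset$.) Let $H'$ contain the vertices of $H$ that have a short leg.

\subsection*{Step 2. Estimating all legs}

Given an order $t_1,\dots,t_k$ of $T$, a \emph{break} of a vector $x$ indexed by $T$ is an index $i$ with $x(t_i)\ne x(t_{i+1})$.

\begin{lemma}\label{lem:sketch}
For any $B\ge 1$ there is a randomized sketch of $\tilde O(B)$ bits for vectors $x$ indexed by $T$, with nonnegative integer entries bounded by $n^{O(1)}$. It can be maintained as the entries arrive in any order, and it uses $\tilde O(k)$ random bits that are shared by all vectors. For any order of $T$ that is independent of these bits, with high probability every vector with at most $B$ breaks can be recovered in polynomial time from its sketch and the order.
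\end{lemma}
\begin{proof}
Let $L=\lceil4\log_2n\rceil$ and $T_0=T$. For $j<L$, obtain $T_{j+1}$ by sampling each element of $T_j$ independently with probability $1/2$. Choose a prime $p=n^{O(1)}$ that exceeds $k$ and all possible entries, and choose distinct nonzero $a_t\in\mathbb F_p$ for $t\in T$. The sketch consists of the sums
\[\sum_{t\in T_j}x(t)\,a_t^{\,i}\pmod p,\qquad 0\le j<L,\quad 0\le i<2(B+1)L.\]
By a union bound, with high probability $T_L=\emptyset$, and for every $j<L$, any $L$ consecutive elements of $T_j$ in the given order include an element of $T_{j+1}$. Assume that this holds.

We recover $x$ on $T_j$ for $j=L-1,\dots,0$ in turn. For $t\in T_j$, guess that $x(t)$ equals the value at the last element of $T_{j+1}$ that is not later than $t$. Guess $0$ if there is no such element.

The order splits into at most $B+1$ intervals on which $x$ is constant. In each interval, a guess can be wrong only before the first element of $T_{j+1}$ in that interval, so fewer than $L$ guesses are wrong. Thus the difference between $x$ and the guess has at most $(B+1)L$ nonzero entries on $T_j$. We know the first $2(B+1)L$ power sums of this difference, so Reed--Solomon syndrome decoding recovers it.
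\end{proof}

\begin{claim}\label{clm:est}
Using $\tilde O(n\sqrt k)$ bits in one pass, with high probability we obtain for every leg $(t,v)$ an integer $\hat w(t,v)$ with $w(t,v)\le\hat w(t,v)\le w(t,v)+\eps\tau$.
\end{claim}
\begin{proof}
Let $B=\lceil12s/\eps^2\rceil$. For each of the $O(\log n)$ powers of two $\Delta\le n^{O(1)}$, we run $\Theta(\log n)$ independent trials. A trial picks a uniformly random $\sigma\in\{0,\dots,\Delta-1\}$. For every Steiner vertex $v$, it applies Lemma~\ref{lem:sketch} to the vector
\[x_v(t)=\big\lfloor (w(t,v)+\sigma)/\Delta\big\rfloor.\]

After the pass, let $\Delta$ be the largest power of two that is at most $\max\{1,\eps\tau\}$. Then $\Delta\ge\eps\tau/2$ and $\Delta-1\le\eps\tau$. Order the terminals as in Observation~\ref{obs:net}; this order depends only on the input. The probability that $i$ is a break of $x_v$ is at most
\[\frac{|w(t_i,v)-w(t_{i+1},v)|}{\Delta}\le\frac{\dist_\tset(t_i,t_{i+1})}{\Delta}.\]
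So the expected number of breaks is at most $2W/\Delta\le4s/\eps^2\le B/3$. By Markov's inequality, a trial has at most $B$ breaks with probability at least $2/3$. By the Chernoff bound, with high probability, for every $v$ more than half of the trials recover $x_v$.

In such a trial, the value $(x_v(t)+1)\Delta-\sigma-1$ lies between $w(t,v)$ and $w(t,v)+\Delta-1$. We let $\hat w(t,v)$ be the median of these values over all trials, using the value $0$ when decoding fails.
\end{proof}

\subsection*{Step 3. Computing the tree}

Let $w'=w$ on stored legs and on edges of $\tset$, and let $w'=\hat w$ on all other legs. Then $w'\ge w$, and $w'\le(1+\eps)w$ on long legs.

We build a hypergraph whose nodes are the terminals and one \emph{hub node} for each vertex of $H'$. It has three types of hyperedges:
\begin{itemize}
\item each edge of $\tset$, with cost equal to its weight;
\item each pair $\{t,h\}$ with $t\in T$ and $h\in H'$, with cost $w'(t,h)$; and
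\item for each Steiner vertex $v$ and each set $Z$ of two or three terminals, the set $Z$, with cost $\sum_{t\in Z}w'(t,v)$.
\end{itemize}
We find a minimum-cost spanning hypertree using~\cite{PS}. The corresponding edges form a connected graph that contains $T$, and we output a spanning tree of it. Since $w'\ge w$, the weight of the output is at most the cost of the hypertree. Theorem~\ref{thm:one} now follows from the next lemma.

\begin{lemma}
The hypergraph has a spanning hypertree of cost at most $(5/3+6\eps)\opt$.
\end{lemma}
\begin{proof}
Start with the forest that consists of $F_0$ and the isolated hub nodes. We call the hub nodes and one fixed terminal \emph{roots}. We maintain the invariant that every tree of the forest contains exactly one root.

While the forest has a short leg $(t,v)$ that is not stored, we delete it. Exactly one of the two resulting trees has no root; denote it by $K$. Let $(t',v)$ be the spare leg of $v$, so $w(t',v)\le w(t,v)$. Neither $(t,v)$ nor $(t',v)$ is kept. Therefore
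\[w(t,h(t))\le w(t,v)\le \tau,\qquad w(t',h(t'))\le w(t',v)\le\tau,\]
and in particular $h(t),h(t')\in H'$. There are three cases.
\begin{itemize}
\item \textbf{Case 1.} $t\in K$. We join $t$ to the hub node $h(t)$.
\item \textbf{Case 2.} $v\in K$ and $t'\notin K$. We add the spare leg $(t',v)$.
\item \textbf{Case 3.} $v\in K$ and $t'\in K$. We join $t'$ to the hub node $h(t')$.
\end{itemize}
In each case, the new leg is stored, is no heavier than $(t,v)$, and joins $K$ to a tree that has a root. The degree of no Steiner copy increases. So the process ends with a forest $F_1$ of weight at most $w(F_0)$ that has $|H'|+1$ trees, and in which every short leg is stored.

To reconnect $F_1$, consider the following \emph{repair edges}, each of weight at most $2\tau$:
\begin{itemize}
\item the edges of $\tset$ of weight at most $2\tau$;
\item the lightest leg of each hub node; and
\item the lightest leg of each Steiner copy that has a short leg in $F_0$ but none in $F_1$.
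\end{itemize}
We claim that $F_1$ together with the repair edges is connected. Since $\tset$ is an MST, any two terminals at distance at most $2\tau$ are connected by repair edges of the first type. Now let $(t,v)$ be a deleted leg. The copy $v$ has a short leg, either in $F_1$ or among the repair edges, to some terminal $t''$. Then $w(t,t'')\le2\tau$, so $t$ and $v$ are connected. Hence all nodes of $F_0$ are connected, and every hub node is attached to a terminal.

So some $|H'|$ repair edges extend $F_1$ to a tree. A copy that receives a repair edge has only long legs in $F_1$, and at most two of them. Thus every copy still has at most three neighbors, all of them terminals. After we remove the copies of degree one, this tree is a spanning hypertree. Each of its legs is stored or long, so its cost is at most
\[(1+\eps)\,w(F_0)+2\tau|H'|\le(1+\eps)\cdot\tfrac53\,\opt+2\eps W\le(5/3+6\eps)\opt.\qedhere\]
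\end{proof}

\begin{thebibliography}{99}

\bibitem{ACIM} D.~Aingworth, C.~Chekuri, P.~Indyk, and R.~Motwani. Fast estimation of diameter and shortest paths (without matrix multiplication). \emph{SIAM J. Comput.}, 1999.

\bibitem{BD} A.~Borchers and D.-Z. Du. The $k$-Steiner ratio in graphs. \emph{SIAM J. Comput.}, 1997.

\bibitem{BGRS} J.~Byrka, F.~Grandoni, T.~Rothvo{\ss}, and L.~Sanit\`a. Steiner tree approximation via iterative randomized rounding. \emph{J. ACM}, 2013.

\bibitem{CKT} Y.~Chen, S.~Khanna, and Z.~Tan. Query complexity of the metric Steiner tree problem. \emph{SODA}, 2023. arXiv:2211.03893.

\bibitem{CKT2} Y.~Chen, S.~Khanna, and Z.~Tan. Sublinear algorithms and lower bounds for estimating MST and TSP cost in general metrics. \emph{ICALP}, 2023. arXiv:2203.14798.

\bibitem{CS} A.~Czumaj and C.~Sohler. Estimating the weight of metric minimum spanning trees in sublinear time. \emph{SIAM J. Comput.}, 2009.

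\bibitem{DW} S.~E. Dreyfus and R.~A. Wagner. The Steiner problem in graphs. \emph{Networks}, 1971.

\bibitem{Du} D.-Z. Du. On component-size bounded Steiner trees. \emph{Discrete Appl. Math.}, 1995.

\bibitem{DHHM} C.~D\"urr, M.~Heiligman, P.~H{\o}yer, and M.~Mhalla. Quantum query complexity of some graph problems. \emph{SIAM J. Comput.}, 2006.

\bibitem{IMS} U.~Irmak, S.~Mihaylov, and T.~Suel. Improved single-round protocols for remote file synchronization. \emph{INFOCOM}, 2005.

\bibitem{KNR} I.~Kremer, N.~Nisan, and D.~Ron. On randomized one-round communication complexity. \emph{Comput. Complexity}, 1999.

\bibitem{LPRS} D.~Lokshtanov, F.~Panolan, M.~S. Ramanujan, and S.~Saurabh. Lossy kernelization. \emph{STOC}, 2017.

\bibitem{MRTV25} S.~Mahabadi, M.~Roghani, J.~Tarnawski, and A.~Vakilian. Sublinear metric Steiner tree via improved bounds for set cover. \emph{ITCS}, 2025. arXiv:2411.09059.

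\bibitem{MRTV26} S.~Mahabadi, M.~Roghani, J.~Tarnawski, and A.~Vakilian. Tight bounds for sublinear metric Steiner tree. arXiv:2611.11986, 2026.

\bibitem{Meh} K.~Mehlhorn. A faster approximation algorithm for the Steiner problem in graphs. \emph{Inform. Process. Lett.}, 1988.

\bibitem{PS} H.~J. Pr\"omel and A.~Steger. A new approximation algorithm for the Steiner tree problem with performance ratio $5/3$. \emph{J. Algorithms}, 2000.

\bibitem{Zel} A.~Zelikovsky. An $11/6$-approximation algorithm for the network Steiner problem. \emph{Algorithmica}, 1993.

\end{thebibliography}
\end{document}
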